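\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\k}{{\bf k}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On L\"uroth quartics and the Barth map\\ in arbitrary characteristic}
\author{Claude}
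\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero the L\"uroth quartics form a hypersurface of degree 54. We determine this degree in every characteristic. It is 54 in all odd characteristics, and it is 6 in characteristic two, where we also find the equation. More generally, we prove that the Barth map, which sends a rank two bundle on the plane with $c_1=0$ and $c_2=n\ge4$ to its curve of jumping lines, is generically injective in every characteristic. In characteristic $p>0$ the degree of its image equals the Donaldson number $q_{4n-3}$ exactly when $n\le 2p-2$.
\end{abstract}

\section*{Introduction}

A nonsingular plane quartic is a \emph{L\"uroth quartic} if it passes through the ten points in which five lines, no three of them concurrent, meet in pairs. A count of constants suggests that a general quartic has this property, but L\"uroth \cite{Lu} discovered that the closure $\L\subset\P^{14}$ of the set of these curves is only a hypersurface. Morley \cite{Mo} found that its degree is 54, and his argument was reconstructed and completed by Ottaviani and Sernesi \cite{OS} over a field of characteristic zero. It follows formally that the degree is 54 in characteristic $p$ for all $p$ outside some finite set, about which the proof gives no information. Here we remove the hypothesis on the field.

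\begin{theorem}\label{T:A}
Let $\k$ be an algebraically closed field of characteristic $p\ge0$. Then $\L\subset\P^{14}_\k$ is an irreducible hypersurface, and
\[
\deg\L=\begin{cases}54&\text{if } p\ne2,\\ 6&\text{if } p=2.\end{cases}
\]
\end{theorem}

The equation in characteristic two is constructed in \S\ref{S:two}. On the classical normal form of a quartic it becomes a sum over the seven lines of the Fano plane (Remark \ref{R:fano}).

For $p\neq2$ the theorem is the first case of a result on curves of any degree. Let $M(0,n)$ be the moduli space of semistable sheaves of rank two with $(c_1,c_2)=(0,n)$ on the dual plane $\P^{2\vee}$. The jumping lines of a general such sheaf form a curve of degree $n$ in $\P^2$. This defines the \emph{Barth map}
\[
b:M(0,n)\dashrightarrow|\O_{\P^2}(n)|.
\]
We write $\B_n$ for the closure of its image; one has $\B_4=\L$. In characteristic zero $b$ is a morphism, and $q_{4n-3}=(b^*\O(1))^{4n-3}$ is a Donaldson invariant of the plane. For instance $q_{13}=54$, $q_{17}=2540$ and $q_{21}=233208$ (see \cite{LPT}).

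\begin{theorem}\label{T:B}
Let $n\ge4$ and let $\k$ be algebraically closed of characteristic $p\ge0$.
\begin{itemize}
\item[(i)] The Barth map is generically injective. It is birational onto $\B_n$ if and only if $p\ne2$.
\item[(ii)] $\deg\B_n\le q_{4n-3}$, with equality if and only if $p=0$ or $n\le2p-2$.
\end{itemize}
\end{theorem}

When the inequality in (ii) is strict, we compute the exact degree only for $n=4$.

A general bundle is determined by its curve of jumping lines together with a theta-characteristic. For (i) we must therefore show that a general curve of $\B_n$ carries only one theta-characteristic coming from a bundle. Suppose that $p\ne2$ and that there is a second one. We degenerate the curve to $n$ lines and record the nodes at which the limit of the second theta-characteristic is locally free. These form a graph on $n$ vertices. By smoothing two or three of the lines and degenerating them again in another way, we can modify the graph until it is a cycle of length four. A short computation on a quadrilateral shows that this cycle cannot occur. Part (ii) then depends on deciding when $b$ has base points.

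Let us compare these results with earlier work. In characteristic zero Theorem \ref{T:B} is the theorem of Le Potier and Tikhomirov \cite{LPT}. They treat $n=4$ through singular quartics, and then argue by induction using curves which contain a line. Their argument uses that $b$ is a morphism, which fails for $n\ge 2p-1$ in characteristic $p$. Ours does not use this, and it also gives a short new proof of their theorem. Still in characteristic zero, Ottaviani \cite{O2} gave a computer-aided proof that $\deg\L=54$, and Basson, Lercier, Ritzenthaler and Sijsling \cite{BLRS} expressed the equation of $\L$ through the Dixmier--Ohno invariants. We know of no earlier determination of the exceptional characteristics. The constructions of \S\S\ref{S:nets}--\ref{S:bundles} are those of Barth \cite{Ba} (see also \cite{O1}), and we only check that they work over any field. From characteristic zero we take two facts: the irreducibility of $M(0,n)$ and the value 54.

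\section{Barth nets}\label{S:nets}

Throughout, $\k$ is algebraically closed of characteristic $p\ge0$, and $n\ge4$. We let $V=\langle x,y,z\rangle$ be the space of linear forms on $\P^2$. A \emph{net} is a symmetric matrix $M=xA_1+yA_2+zA_3$ with entries in $V$. The nets $M$ and ${}^tTMT$, with $T$ constant and invertible, are called \emph{congruent}. To $M$ we attach the alternating matrix
\[
\widehat M=\begin{pmatrix}0&A_3&-A_2\\-A_3&0&A_1\\A_2&-A_1&0\end{pmatrix}.
\]
Its rank is invariant under congruence and additive on block diagonal nets. If $M=\ell\,u\,{}^tu$, with $\ell\in V$ and $u$ a constant vector, then $\rk\widehat M\le2$.

\begin{definition}
A net of size $n$ is a \emph{Barth net} if $\rk\widehat M\le2n+2$. We denote by $N$ the reduced affine variety of the Barth nets for which $A_3$ is invertible and $A_3^{-1}A_1$ has $n$ distinct eigenvalues.
\end{definition}

The last two conditions depend only on the curve $\det M=0$.

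\begin{lemma}\label{L:N}
$N$ is irreducible of dimension $n^2+4n-3$, and its congruence classes have dimension $n^2$. If $p\ne2$ then $N$ is normal.
\end{lemma}

\begin{proof}
The eigenvectors of $A_3^{-1}A_1$ are mutually orthogonal for $A_3$. Hence every $M\in N$ is congruent to a net with $A_3=1_n$ and $A_1=\operatorname{diag}(a_1,\dots,a_n)$. Let $Y\subset N$ be the set of these nets. For a net of this shape block elimination gives $\rk\widehat M=2n+\rk[A_1,A_2]$, and $[A_1,A_2]$ has entries $(a_i-a_j)(A_2)_{ij}$. So $Y$ is parametrized by the distinct scalars $a_i$, the diagonal of $A_2$, and an alternating matrix of rank $\le2$. These matrices form the cone over the Grassmannian $G(2,n)$, which is irreducible and normal of dimension $2n-3$. Thus $Y$ is irreducible and normal of dimension $4n-3$.

The surjection $GL_n\times Y\to N$ has finite fibres, since a congruence between two elements of $Y$ is a signed permutation. If $p\ne2$ it is \'etale. Indeed it is obtained by base change from the map
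\[
(T,A_1)\mapsto({}^tTA_1T,\ {}^tTT),\qquad A_1\text{ diagonal with distinct entries},
\]
between smooth varieties of dimension $n^2+n$. At $T=1_n$, a vector $(\xi,\delta)$ in the kernel of the differential satisfies ${}^t\xi=-\xi$ and $[A_1,\xi]+\delta=0$, so it is zero. Therefore $N$ is normal.
\end{proof}

Suppose that the curve $C:\det M=0$ is nonsingular. The sequence
\begin{equation}\label{E:theta}
0\to\O(-2)^n\xrightarrow{\ M\ }\O(-1)^n\to\theta_M\to0
\end{equation}
defines a line bundle $\theta_M$ on $C$ with $h^0(\theta_M)=0$, and the adjugate of $M$ induces an isomorphism $\theta_M^2\cong\O_C(n-3)=\omega_C$. We use two standard facts \cite[(2.3), Cor.~2.4]{Be}. First, over an algebraically closed field, two nets with the same $C$ and isomorphic $\theta_M$ are congruent. This comes from the uniqueness of the resolution (\ref{E:theta}) and holds in every characteristic. Second, over any field $K$ of characteristic $\ne2$, every theta-characteristic without sections which is defined over $K$ comes from a net defined over $K$.

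\begin{lemma}\label{L:darboux}
For general $\ell_0,\dots,\ell_n\in V$ the form
\begin{equation}\label{E:darboux}
\sum_{i=0}^n\ \prod_{j\ne i}\ell_j
\end{equation}
defines a nonsingular curve and is the determinant of an element of $N$. The curves $\det M=0$ with $M\in N$ form a family of dimension $4n-3$.
\end{lemma}

\begin{proof}
Let $u={}^t(1,\dots,1)$. The net $\operatorname{diag}(\ell_1,\dots,\ell_n)+\ell_0\,u\,{}^tu$ has determinant (\ref{E:darboux}). It is a Barth net, being a sum of $n+1$ terms each contributing at most 2 to the rank.

Rescaling the $\ell_i$ gives the general member of the linear system $\sum\lambda_i\prod_{j\ne i}\ell_j$. This system embeds the complement of the lines, so its general member is nonsingular there by Bertini's theorem. It meets each line $\ell_i$ in $n$ distinct points, so it is nonsingular everywhere. In general coordinates the net then lies in $N$. The last assertion follows from Lemma \ref{L:N}, because a nonsingular curve has finitely many theta-characteristics.
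\end{proof}

We will need a form of the Barth condition which makes sense for sheaves not given by a net. For $p\ne2$ let $\T\cong (S^2T_{\P^2})(-3)$ be the bundle of traceless endomorphisms of the tangent bundle.

\begin{lemma}\label{L:cohom}
If $p\ne2$ then $h^0(\theta_M\otimes\T)=3n-\rk\widehat M$. In particular $M$ is a Barth net if and only if $h^0(\theta_M\otimes\T)\ge n-2$.
\end{lemma}

\begin{proof}
The symmetric square of the Euler sequence gives
\[
0\to V^\vee\otimes\O(-2)\to S^2V^\vee\otimes\O(-1)\to\T\to0.
\]
Hence $H^0(\T(-1))=0$, $H^1(\T(-1))=V^\vee$, and
\[
H^1(\T(-2))=\ker(V^\vee\otimes V^\vee\to S^2V^\vee)=\wedge^2V^\vee.
\]
A linear form acts from $\wedge^2V^\vee$ to $V^\vee$ by contraction. By (\ref{E:theta}), $H^0(\theta_M\otimes\T)$ is the kernel of the map $(\wedge^2V^\vee)^n\to(V^\vee)^n$ induced by $M$, whose matrix is $\pm\widehat M$.
\end{proof}

\section{Vector bundles and L\"uroth quartics}\label{S:bundles}

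We begin with the moduli space; the following facts go back to Barth \cite{Ba} and Maruyama \cite{Ma}. In characteristic zero $M(0,n)$ is irreducible of dimension $4n-3$ (see \cite[\S1]{LPT}). Let $p>0$ and let $W$ be the ring of Witt vectors of $\k$. Maruyama constructs a projective moduli scheme $\M$ over $W$ as the GIT quotient of an open subscheme $\Q$ of a Quot scheme by a projective linear group. The quotient map is a principal bundle over the stable locus. We take $M(0,n)$ to be the closed fibre $\M_\k$.

For every semistable $F$ we have $\operatorname{Ext}^2(F,F)=\operatorname{Hom}(F,F(-3))^\vee=0$, so $\Q$ is smooth over $W$. Thus $\M$ is flat over $W$, and smooth along the stable locus. By Zariski's connectedness theorem $\M_\k$ is connected. Disjoint closed invariant subsets of $\Q$ have disjoint closed images, so the smooth scheme $\Q_\k$ is connected. Therefore $M(0,n)$ is irreducible of dimension $4n-3$ in every characteristic.

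Its general point is a stable bundle, because such bundles exist. Indeed, let $\Delta\subset\P^{2\vee}$ consist of $n+1$ points, no three collinear. The extensions
\begin{equation}\label{E:huls}
0\to\O(-1)\to E\to\mathcal I_\Delta(1)\to0
\end{equation}
form a vector space of dimension $n+1$. The general one is locally free with $c_2=n$ and $H^0(E)=0$, hence stable. These are the Hulsbergen bundles of \cite{Ba}.

Let $X,Y,Z$ be the coordinates on $\P^{2\vee}$. If $F$ is semistable, then $F(-2)$ and $F(-1)$ have cohomology only in degree one, of dimension $n$. We put
\[
J(F)=\det\big(xX+yY+zZ:\ H^1(F(-2))\to H^1(F(-1))\big)\in S^nV .
\]
This form, defined up to a scalar, vanishes at the lines on which $F$ is not trivial. The Barth map is $F\mapsto[J(F)]$, and it is defined wherever $J(F)\ne0$.

\begin{prop}\label{P:psi}
There is a dominant rational map $\psi:N\dashrightarrow M(0,n)$, defined on an open union of congruence classes and constant on each of them, such that $b(\psi(M))=[\det M]$. In particular $\B_n$ is the closure of the set of curves $\det M=0$, $M\in N$. It has dimension $4n-3$ and its general member is nonsingular.
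\end{prop}

\begin{proof}
Let $E$ be a stable bundle. The cup product and $\wedge^2E\cong\O$ identify $H^1(E(-1))$ with the dual of $H^1(E(-2))$. Multiplication by $xX+yY+zZ$ then becomes a matrix $M(E)$, defined up to congruence, with determinant $J(E)$. It is symmetric, because the cup product in degree one and the exterior product are both anticommutative.

For $-3\le j\le0$ the bundle $E(j)$ has cohomology only in degree one. So the Koszul complex of $X,Y,Z$ gives an exact sequence
\[
H^1(E(-2))^3\xrightarrow{\ \widehat{M(E)}\ }H^1(E(-1))^3\to H^1(E)\to0 .
\]
Since $h^1(E)=n-2$, the net $M=M(E)$ has $\rk\widehat M=2n+2$. The bundle $E$ is the cohomology of its Beilinson monad
\begin{equation}\label{E:monad}
\O(-1)^n\to\Omega^1(1)^n\to(\coker\widehat M)\otimes\O .
\end{equation}
The first map is $M$, with $V$ identified with $H^0(\Omega^1(2))$, and the second is induced by $\Omega^1(1)\subset\O^3$. Hence $M(E)$ determines $E$.

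The kernel $F$ of a general surjection from $\O^2$ onto the structure sheaf of $n$ general points is semistable, and $J(F)$ is a product of $n$ general linear forms. Consequently $M(E)\in N$ for general $E$. These nets fill a subset of $N$ of dimension $n^2+4n-3$, which is dense by Lemma \ref{L:N}. We define $\psi$ by (\ref{E:monad}) on the open set where $\rk\widehat M=2n+2$ and (\ref{E:monad}) is the monad of a stable bundle.
\end{proof}

\begin{prop}\label{P:L=B}
$\L=\B_4$. In particular $\L$ is an irreducible hypersurface.
\end{prop}

\begin{proof}
Let $f$ be a quartic through the ten vertices of $\ell_0,\dots,\ell_4$. On $\ell_i$ it agrees with some multiple $\lambda_i\prod_{j\ne i}\ell_j$. The difference between $f$ and the sum of these five terms is divisible by five lines, so it is zero. If $f$ is nonsingular then all $\lambda_i\ne0$, and after rescaling $f$ has the form (\ref{E:darboux}). Thus $\L\subset\B_4$.

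Conversely, for $n=4$ the pairs formed by $\Delta$ and an extension (\ref{E:huls}) up to scalars depend on 14 parameters. Such a pair is determined by $E$ and a section of $E(1)$ up to scalars, and $h^0(E(1))=2$. Since $\dim M(0,4)=13$, the general bundle has the form (\ref{E:huls}). On a line through two points of $\Delta$ the bundle $E(1)$ has a nonzero section with two zeros, so this line jumps. Hence the nonsingular curve $J(E)=0$ contains the ten vertices of the pentalateral dual to $\Delta$.
\end{proof}

\section{Limits of theta-characteristics}\label{S:limits}

In this section $p\ne2$. We collect what we need from the theory of limits of theta-characteristics, which is due to Harris \cite{Ha} and Cornalba \cite{Co}. We use it in the form given by Abramovich--Jarvis \cite{AJ} and Chiodo \cite{Ch}, valid over $\mathbb Z[1/2]$.

Let $R$ be a local $\k$-algebra which is an integrally closed domain with algebraically closed fraction field. Equivalently, $R$ is a local domain over which every monic polynomial splits. Such a ring is strictly henselian, and its localizations and quotients at prime ideals are of the same kind. Let $\CC\subset\P^2_R$ be a curve of degree $m\ge3$ whose generic fibre $C$ is nonsingular and whose closed fibre $C_0$ is nodal. Let $j:\CC^\circ\to\CC$ be the inclusion of the locus which is smooth over $R$.

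Let $\mathcal A$ be either $\O_\CC$ or $\omega_{\CC/R}$. A \emph{root} is a line bundle $L$ on $C$ with $L^2\cong\mathcal A|_C$. A \emph{model} of $L$ is a sheaf $j_*L^\circ$, where $L^\circ$ is a line bundle on $\CC^\circ$ which extends $L$ and has square isomorphic to $\mathcal A$. The formation of models commutes with localization of $R$.

\begin{lemma}\label{L:model}
\begin{itemize}
\item[(i)] A root has at most one model.
\item[(ii)] An invertible square root of $\mathcal A$ on $\CC$ is the model of its restriction to $C$. If $\CC$ is defined by the determinant of a net $M$ over $R$, then the cokernel (\ref{E:theta}), formed over $R$, is the model of $\theta_M$.
\item[(iii)] The elements of $\Pic(C)[2]$ with an invertible model form a subgroup, which restriction of the model embeds in $\Pic(C_0)[2]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quotient of two choices of $L^\circ$ defines an \'etale double cover of the normal integral scheme $\CC^\circ$. It splits over $C$, hence it splits.

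(ii) These sheaves are flat over $R$ with torsion-free fibres, and on $\CC^\circ$ they are square roots of $\mathcal A$. They are defined over every sufficiently large noetherian subring of $R$, and there they have depth $\ge2$ at the nodes of the fibres. So each is the direct image of its restriction to $\CC^\circ$.

(iii) Since $R$ is henselian and $\CC$ is proper, an \'etale double cover of $\CC$ which splits over $C_0$ is split.
\end{proof}

\begin{prop}\label{P:limit}
Let $m\ge4$. Every root $L$ has a model, which is finitely presented and flat over $R$. Let $\Sigma(L)$ be the set of nodes of $C_0$ at which the model is not free.
\begin{itemize}
\item[(i)] If $\eta\in\Pic(C)[2]$, then $\Sigma(L\otimes\eta)$ is the symmetric difference of $\Sigma(L)$ and $\Sigma(\eta)$.
\item[(ii)] The model is free at a node of any fibre of $\CC$ if and only if it is free at the node of $C_0$ to which that node specializes.
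\item[(iii)] If $L$ is a theta-characteristic, the model restricts on $C_0$ to $\nu_*L'$, where $\nu:C'\to C_0$ normalizes the nodes in $\Sigma(L)$ and $L'^2\cong\omega_{C'}$.
\end{itemize}
\end{prop}

\begin{proof}
The curve $\CC$ is stable. \'Etale locally at a node it has an equation $uv=t$, and $t=\tau^2$ for some $\tau\in R$. So $\CC$ is the coarse space of a twisted curve $\widetilde\CC$ with stabilizers $\mu_2$ at all nodes. Its charts are $[\{u'v'=\tau\}/\mu_2]$, where $u=u'^2$ and $v=v'^2$. Chiodo \cite[\S1.4]{Ch} proves that the square roots of $\O$ and of $\omega$ form finite \'etale covers of the stack of such twisted curves. As $R$ is strictly henselian, $L$ extends to a square root $\widetilde L$ of $\mathcal A$ on $\widetilde\CC$.

Consider the direct image of $\widetilde L$ on $\CC$. It is free at a node where $\mu_2$ acts trivially on $\widetilde L$. At the other nodes it is the module of odd functions of $u',v'$, which is isomorphic to the ideal $(u,\tau)$. This module is flat over $R$ with torsion-free fibres, and it is not free at any point of $u=v=\tau=0$. As in Lemma \ref{L:model}(ii), the direct image is a model, and (ii) follows. Characters multiply under tensor product, which gives (i). For (iii), let $e$ be a local generator of $\widetilde L$ with $e^2=du/u$, on which $\mu_2$ acts nontrivially. On $C_0$ the direct image is a sum of two line bundles, one on each branch, generated by $u'e$ and $v'e$. Their squares are $du$ and $-dv$.
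\end{proof}

\section{The theta-characteristic of a Barth net}\label{S:unique}

Let $\Omega$ be an algebraic closure of $\k(N)$. Let $M$ be the generic point of $N$, regarded as a net over $\Omega$. Its curve $C$ is nonsingular, and we put $\theta=\theta_M$.

\begin{theorem}\label{T:unique}
The only theta-characteristic of $C$ which comes from a Barth net is $\theta$.
\end{theorem}

For $p=2$ this is a case of a known fact: a nonsingular plane curve has at most one symmetric determinantal representation \cite{II}, and it corresponds to Mumford's canonical theta-characteristic \cite{Mu}. Here is the argument. Off-diagonal terms occur in pairs, so the differential of the determinant on symmetric matrices is
\begin{equation}\label{E:ddet}
d(\det)_M(M')=\sum_i\operatorname{adj}(M)_{ii}\,M'_{ii}\qquad(p=2).
\end{equation}
On $C$ we have $\operatorname{adj}(M)_{ii}=s_i^2$, where the $s_i$ are the generators of $\theta_M(1)$ given by (\ref{E:theta}). So each partial derivative of $\det M$ is, on $C$, the square of a section of $\theta_M(1)$. One of them is nonzero, and therefore $C$ determines $\theta_M$.

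\medskip
For the rest of the section \emph{we assume that $p\ne2$ and that $\theta'\not\cong\theta$ comes from a Barth net.} By Lemma \ref{L:cohom},
\begin{equation}\label{E:hyp}
h^0(\theta')=0,\qquad h^0(\theta'\otimes\T)\ge n-2 .
\end{equation}

Let $D\subset N$ be the set of diagonal nets. For $I\subset\{1,\dots,n\}$ with two or three elements, let $D_I\subset N$ be the set of nets whose off-diagonal entries vanish outside $I\times I$. A block of size 1, 2 or 3 contributes at most 2, 6 or 8 to $\rk\widehat M$. So the Barth condition is automatic for these shapes, and $D\subset D_I$ are open subsets of linear spaces. The generic curve over $D$ is a union of general lines $\ell_1,\dots,\ell_n$. We identify its nodes with the edges of the complete graph $K_n$. The generic curve over $D_I$ is the union of a nonsingular conic or cubic $\Gamma$ and general lines $\ell_l$, $l\notin I$. (For the nonsingularity of the cubic see (\ref{E:weier}) below.)

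Let $\overline N$ be the normalization of $N$ in $\Omega$, and let $\mathcal S$ be the set of points of $\overline N$ over the generic point of $D$. For $s\in\mathcal S$ we can apply \S\ref{S:limits} to the local ring of $\overline N$ at $s$. We write $C_s$ for the closed fibre and $\Sigma_s(L)$ for $\Sigma(L)$. By Lemma \ref{L:model}(ii), $\Sigma_s(\theta)$ consists of all the nodes.

\begin{definition}
For $s\in\mathcal S$, $G(s)$ is the graph on $\{1,\dots,n\}$ whose edges are the nodes not in $\Sigma_s(\theta')$.
\end{definition}

In Proposition \ref{P:limit}(iii) the sheaf $\omega_{C'}$ has even degree on each line. Hence \emph{every vertex of $G(s)$ has even valency.}

We will change $s$ in the following way. Fix $I$. Since $N$ is normal, the going-down theorem gives a point $s'\in\overline N$ over the generic point of $D_I$ which specializes to $s$. Its residue field $\kappa$ is an algebraic closure of $\k(D_I)$, and its closure $\overline{\{s'\}}$ is the normalization of $D_I$ in $\kappa$. Every $\sigma\in\operatorname{Aut}(\kappa/\k(D_I))$ acts on $\overline{\{s'\}}$, and so gives another specialization $\sigma s\in\mathcal S$ of $s'$. The nodes of $C_{s'}$ specialize bijectively to the edges of $K_n$ not contained in $I$. A node $P$ specializes at $\sigma s$ to the same edge as $\sigma^{-1}P$ does at $s$.

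To \emph{switch} a triangle of $K_n$ in a graph $G$ means to delete those of its three edges which belong to $G$ and to add the others.

\begin{lemma}\label{L:switch}
Suppose that exactly one or exactly two edges of a triangle belong to $G(s)$. Then switching this triangle gives $G(s_1)$ for some $s_1\in\mathcal S$.
\end{lemma}

\begin{proof}
Name the vertices $i,j,l$ so that exactly one of $il$, $jl$ belongs to $G(s)$, and take $I=\{i,j\}$. For $r\notin I$ the two points of $\Gamma\cap\ell_r$ are defined by the square root of a nondegenerate quadratic form in the three coefficients of $\ell_r$. These forms are irreducible and involve disjoint sets of variables, so they are independent modulo squares. Hence some $\sigma$ exchanges the two points of $\Gamma\cap\ell_l$ and fixes the other nodes of $C_{s'}$.

By Proposition \ref{P:limit}(ii), the graphs $G(\sigma s)$ and $G(s)$ differ at $il$ and $jl$, and at no other edge except possibly $ij$. They also differ at $ij$, because $i$ has even valency in both.
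\end{proof}

\begin{lemma}\label{L:start}
For some $s\in\mathcal S$ the graph $G(s)$ has at least one edge and is not complete.
\end{lemma}

\begin{proof}
Take any $s$ and suppose that it does not have this property. If $G(s)$ has no edges, put $\theta_*=\theta$. If $G(s)$ is complete, then $n$ is odd, and we put $\theta_*=\O_C(\frac{n-3}2)$. In either case $\Sigma_{s_1}(\theta_*)=\Sigma_s(\theta')$ for all $s_1\in\mathcal S$. Moreover $\eta=\theta'\otimes\theta_*^{-1}$ is a nonzero element of $\Pic(C)[2]$; in the second case this is because $h^0(\theta')=0$.

By Proposition \ref{P:limit}(i), $\Sigma_s(\eta)=\emptyset$. By Lemma \ref{L:model}(iii), the model of $\eta$ restricts to a nonzero element of
\[
\Pic(C_s)[2]=\operatorname{Hom}(H_1(K_n,\mathbb Z),\{\pm1\}).
\]
Triangles generate $H_1(K_n,\mathbb Z)$, so this element is nontrivial on the union of three of the lines. Let $I$ be their set of indices and choose $s'$ as above. Let $e\in\Pic(\Gamma)[2]$ be the restriction of the model of $\eta$ to the cubic $\Gamma\subset C_{s'}$.

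Over the local ring of $\overline{\{s'\}}$ at $s$ the cubic $\Gamma$ degenerates to a triangle, whose Picard group has a single element of order two. By Lemma \ref{L:model}, $e$ is nonzero, and it is the only nonzero element of $\Pic(\Gamma)[2]$ with an invertible model at $s$. The $3\times3$ block of the net defines another nonzero element $\theta_\Gamma\in\Pic(\Gamma)[2]$, which is rational over $\k(D_I)$. It differs from $e$, because its model is not free at the vertices of the triangle.

We claim that $e$ is not rational over $\k(D_I)$. Otherwise all of $\Pic(\Gamma)[2]$ would be rational. Then the \'etale cover of points of order two would be trivial over the space of $3\times3$ nets with nonsingular determinant. But
\begin{equation}\label{E:weier}
-\det\begin{pmatrix}z&0&x\\0&x&y\\x&y&-\alpha x-\beta z\end{pmatrix}=y^2z+x(x^2+\alpha xz+\beta z^2),
\end{equation}
and the points of order two of this cubic are not all rational over $\k(\alpha,\beta)$.

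Choose $\sigma$ with $\sigma^{-1}e\ne e$. Then $\sigma^{-1}e$ has no invertible model at $s$, that is, $e$ has none at $\sigma s$. Hence $\Sigma_{\sigma s}(\eta)\ne\emptyset$. The model of $\eta$ is free at all nodes of $C_{s'}$, so $\Sigma_{\sigma s}(\eta)$ is contained in the triangle $I$. By Proposition \ref{P:limit}(i), $G(\sigma s)$ differs from $G(s)$ in at least one and at most three edges. Since $K_n$ has at least six edges, $\sigma s$ has the required property.
\end{proof}

\begin{lemma}\label{L:cycles}
If every connected component of $G(s)$ is a cycle or an isolated vertex, then $G(s)$ has at least $n-2$ components.
\end{lemma}

\begin{proof}
Let $\nu_*L'$ be the limit of $\theta'$, as in Proposition \ref{P:limit}(iii). By (\ref{E:hyp}) and semicontinuity, $h^0(C',L'\otimes\nu^*\T)\ge n-2$. The connected components of $C'$ correspond to those of $G(s)$, so it is enough to show that each contributes at most 1.

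On a line $\ell$ we have $T_{\P^2}|_\ell=\O(2)\oplus\O(1)$, where $\O(2)=T_\ell$. Thus $\T|_\ell=\O(1)\oplus\O\oplus\O(-1)$. On an isolated line $L'=\O(-1)$, and the contribution is 1.

On a cycle of lines $L'$ has degree zero on each line. A section of $L'\otimes\nu^*\T$ is then a collection of traceless endomorphisms $\phi_i$ of $T_{\P^2}|_{\ell_i}$ which agree, up to fixed nonzero factors, at the nodes of the cycle. Each $\phi_i$ preserves $T_{\ell_i}$. It acts on $T_{\ell_i}$ by a constant $\lambda_i$ and on the quotient by $-\lambda_i$. At each of the two nodes on $\ell_i$ it also preserves the direction of the adjacent line, so it is diagonalizable there. If $\lambda_i=0$, then $\phi_i$ is a section of $\mathcal Hom(\O(1),\O(2))$ vanishing at two points. So $\phi_i=0$, and $\lambda=0$ on the two adjacent lines as well. Going round the cycle, we see that a section is determined by a single $\lambda_i$.
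\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique} for $p\ne2$]
Among the points $s$ of Lemma \ref{L:start}, choose one for which $G=G(s)$ has the fewest edges. No triangle has exactly two edges in $G$, since switching it would give a graph with one edge fewer and at least one edge. So the components of $G$ are complete graphs, each with an odd number of vertices.

Suppose that a component contains four vertices $i,j,k,l$. As $G$ is not complete, there is a vertex $r$ outside this component. Switch in succession the triangles $rij$, $rik$, $ijl$. When their turn comes they have one, two and two edges in the graph, so Lemma \ref{L:switch} applies each time. The result has one edge fewer than $G$, which contradicts minimality.

Thus $G$ consists of $t\ge1$ disjoint triangles and some isolated vertices. It has $n-2t$ components, so $t=1$ by Lemma \ref{L:cycles}. Since $n\ge4$, there is an isolated vertex. Switch the triangle formed by this vertex and an edge of $G$. We obtain a cycle of length four and $n-4$ isolated vertices. This graph has $n-3$ components, contradicting Lemma \ref{L:cycles}.
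\end{proof}

We can now prove the first part of Theorem \ref{T:B}.

\begin{corollary}\label{C:birat}
The Barth map is generically injective. It is birational onto $\B_n$ if and only if $p\ne2$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:unique}, the geometric generic fibre of $N\to\B_n$ is a single congruence class. So $b$ is generically injective by Proposition \ref{P:psi}.

Let $p\ne2$ and let $K$ be a separable closure of $\k(\B_n)$. The theta-characteristics of the generic curve are defined over $K$, so this curve is the determinant of a net in $N(K)$. Applying $\psi$ to this net, we embed the function field of $M(0,n)$ in $K$ over $\k(\B_n)$. Thus $b$ is separable, and hence birational.

Let $p=2$. On a dense open subset of $\Q_\k$, smooth over $M(0,n)$, the nets $M(E)$ can be chosen to depend algebraically on the point. There $b$ factors through the determinant of symmetric nets. By (\ref{E:ddet}) its differential has rank at most $3n<4n-3$, so $b$ is not birational.
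\end{proof}

\section{The degree of the Barth variety}\label{S:degree}

The Barth map has a base point when all the lines of some semistable sheaf jump. The Grauert--M\"ulich theorem excludes this in characteristic zero. Its failure in positive characteristic was studied by Ein \cite{Ein}, and its relation to syzygy bundles of monomial ideals is used by Brenner and Kaid \cite{BK}. The next two propositions follow these ideas and give the exact form we need.

\begin{prop}\label{P:GM}
If $J(F)=0$ for some semistable $F$ with $(c_1,c_2)=(0,n)$, then $p>0$ and $n\ge2p-1$.
\end{prop}

\begin{proof}
The bundle $E=F^{\vee\vee}$ is slope semistable with $c_2(E)\le n$. It splits on a general line as $\O(a)\oplus\O(-a)$ with $a\ge1$. Let $\pi$ and $q$ be the projections of the flag variety onto $\P^{2\vee}$ and $\P^2$, and let $h$ and $h'$ be the respective pullbacks of the class of a line. Then $h^3=h'^3=0$ and $h^2h'=hh'^2=1$.

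The subbundle $\O(a)$ on the generic fibre of $q$ extends to a saturated invertible subsheaf $L=\O(ah-eh')$ of $\pi^*E$. The corresponding section of $\pi^*E\otimes L^{-1}$ vanishes in codimension $\ge2$, on a cycle of class $c_2(E)h^2+(ah-eh')^2$. Intersecting with $h$ and with $h'$ we get
\[
e^2\ge2ae,\qquad c_2(E)\ge a(2e-a).
\]
On a general fibre of $\pi$, the subsheaf $L$ defines a morphism $\P^1\to\P^1$ of degree $e$. We have $e\ne0$ because $H^0(E(-a))=0$. Hence $e\ge2a$.

The differentials of these morphisms form a homomorphism from the relative tangent bundle of $\pi$ to $\mathcal Hom(L,\pi^*E/L)$. On a general fibre of $q$ it is a map $\O(-1)\to\O(-2a)$, so it vanishes. The morphisms are therefore inseparable, which means that $p>0$ and $p$ divides $e$. Finally $n\ge a(2e-a)\ge2e-1\ge2p-1$.
\end{proof}

To show that base points lower the degree we use a second determinant:
\[
J'(F)=\det\left(\begin{pmatrix}Y&X\\X&Z\end{pmatrix}:\ H^1(F(-2))^2\to H^1(F(-1))^2\right).
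\]

\begin{prop}\label{P:example}
If $p>0$ and $n\ge2p-1$, there is a stable $F\in M(0,n)$ with $J(F)=0$ and $J'(F)\ne0$.
\end{prop}

\begin{proof}
Define the bundle $E$ by
\[
0\to E\to\O(p-1)\oplus\O(1)^2\xrightarrow{(X^2,\,Y^p,\,Z^p)}\O(p+1)\to0 .
\]
Then $c_1(E)=0$. The Koszul syzygies have degree $\ge p+2$, so $H^0(E)=0$ and $E$ is slope stable. If $A=\k[X,Y,Z]/(X^2,Y^p,Z^p)$, then $H^1(E(-2))=A_{p-1}$ and $H^1(E(-1))=A_p$. Hence $c_2(E)=\dim A_{p-1}=2p-1$. A general linear form $\ell$ satisfies $\ell^{p-1}\ne0$ and $\ell^p=0$ in $A$, so $J(E)=0$.

Suppose that $u,v\in A_{p-1}$ satisfy $Yu+Xv=Xu+Zv=0$. Write $u=u_0+Xu_1$ and $v=v_0+Xv_1$, with $u_i,v_i$ forms in $Y,Z$. The terms without $X$ give $u_0=\alpha Y^{p-1}$ and $v_0=\beta Z^{p-1}$. The remaining terms give
\[
Yu_1+\beta Z^{p-1}=0,\qquad Zv_1+\alpha Y^{p-1}=0
\]
in $\k[Y,Z]$. So $u=v=0$, and $J'(E)\ne0$.

Let $F$ be the kernel of a surjection $E\to\O_\Delta$, where $\Delta$ consists of $n-2p+1$ points off the conic $YZ=X^2$. It is slope stable with $c_2=n$. The exact sequences $0\to H^0(\O_\Delta)\to H^1(F(j))\to H^1(E(j))\to0$, for $j=-2,-1$, show that $J(F)=0$ and $J'(F)\ne0$.
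\end{proof}

The following statement completes the proof of Theorem \ref{T:B}.

\begin{theorem}\label{T:degree}
If $p=0$ or $n\le2p-2$, then $\deg\B_n=q_{4n-3}$. Otherwise $\deg\B_n<q_{4n-3}$.
\end{theorem}

\begin{proof}
Put $d=4n-3$. For $p=0$ the statement follows from Corollary \ref{C:birat}. Let $p>0$. On $\Q$ the spaces $H^1(F(-2))$ and $H^1(F(-1))$ form vector bundles. So the coefficients $J_\alpha$ of $J$ are sections of a line bundle, and $J'$ is a section of its square.

Suppose that $n\le2p-2$. By Proposition \ref{P:GM} the $J_\alpha$ have no common zero, so $b$ is a morphism on the whole of $\M$. By flatness $(b^*\O(1))^d=q_d$ on $\M_\k$. Now $\M_\k$ is irreducible and generically reduced, and $b$ is birational because $p\ne2$. Hence $\deg\B_n=q_d$.

Suppose that $n\ge2p-1$. Consider the rational map
\[
c=(\dots:J_\alpha J_\beta:\dots:J'):\ \Q\dashrightarrow\P^r_W .
\]
Followed by the projection from $o=(0:\dots:0:1)$, it gives the Barth map followed by the quadratic Veronese embedding $v_2$. On the geometric generic fibre $c$ descends to a morphism of the moduli space, whose image is closed and does not contain $o$. Since $b$ is birational in characteristic zero, this image projects birationally from $o$, and so it has degree $2^dq_d$.

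The closure of this image in $\P^r_W$ is flat over $W$. Its closed fibre therefore has dimension $d$ and degree $2^dq_d$. As $\Q$ is flat over $W$, this fibre contains the closure $U$ of $c(\Q_\k)$. The irreducible variety $U$ projects dominantly onto $v_2(\B_n)$, so $\dim U=d$ and $\deg U\le2^dq_d$. By Proposition \ref{P:example} we have $o\in U$. A generically finite projection from a point of the variety strictly lowers the degree. Therefore $2^d\deg\B_n<\deg U\le2^dq_d$.
\end{proof}

\section{The sextic invariant in characteristic two}\label{S:two}

In this section $p=2$ and $n=4$. We write $x_1,x_2,x_3$ for $x,y,z$, and in every formula $\{i,j,k\}=\{1,2,3\}$. Sums run over $k$ unless stated otherwise. A quartic can be written uniquely as
\[
f=\sum\alpha_kx_k^4+\sum\beta_kx_i^2x_j^2+\sum x_k^2\,(G_{k1}x_2x_3+G_{k2}x_1x_3+G_{k3}x_1x_2).
\]
Put $H(f)=\det G$, an irreducible cubic in the coefficients of $f$. (The matrix $G$ is the Hasse--Witt matrix of the curve.) We will express $\Pf(\widehat M)^2$ in terms of $f=\det M$.

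Call a net \emph{bordered} if it has the form
\[
M=\begin{pmatrix}0&{}^t\mathbf x\\ \mathbf x&S\end{pmatrix},\qquad{}^t\mathbf x=(x_1,x_2,x_3),
\]
where $S$ is a net of size 3. For such a net put
\[
g_k=S_{kk}=g_{k1}x_1+g_{k2}x_2+g_{k3}x_3,\qquad Q=\sum x_kS_{ij}=\sum a_kx_k^2+\sum b_kx_ix_j .
\]
Every matrix $g=(g_{kl})$ and every quadratic form $Q$ occur. Expanding the determinant gives
\begin{equation}\label{E:f}
\det M=Q^2+\sum x_k^2\,g_ig_j .
\end{equation}

\begin{lemma}\label{L:pf}
For a bordered net, $\Pf(\widehat M)$ is a cubic form $P(a,b,g)$ with coefficients in $\mathbb F_2$. If $g$ is diagonal, then
\[
P=b_1b_2b_3+\sum a_kb_k(b_k+g_{kk}).
\]
\end{lemma}

\begin{proof}
Number the rows of $M$ from 0 to 3. Regard $\widehat M$ as an alternating form with basis $e_{r\mu}$, where $1\le r\le3$ and $0\le\mu\le3$. Then $\langle e_{i\mu},e_{j\nu}\rangle$ is the coefficient of $x_k$ in $M_{\mu\nu}$, and $\langle e_{i\mu},e_{i\nu}\rangle=0$.

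The vectors $e_{10},e_{20},e_{30}$ span an isotropic subspace, and they pair with $e_{23},e_{31},e_{12}$ by the identity matrix. They are orthogonal to the six vectors $u_k=e_{kk}$ and $v_k=e_{ij}+e_{ji}$. So $\Pf(\widehat M)$ is the pfaffian of the form on these six vectors, where
\[
\langle u_i,u_j\rangle=a_k,\quad\langle u_k,v_k\rangle=b_k,\quad\langle u_i,v_j\rangle=g_{ij},\quad\langle v_i,v_j\rangle=b_k+g_{kk}.
\]
Both assertions follow.
\end{proof}

Let $f=\det M$ with $M$ bordered, and let $\cof$ denote the matrix of cofactors. By (\ref{E:f}),
\begin{equation}\label{E:cof}
G=\cof(g),\qquad H=(\det g)^2,\qquad\cof(G)=(\det g)\,g .
\end{equation}
So if $H\ne0$, a product of two entries of $g$ equals the product of the corresponding entries of $\cof(G)$ divided by $H$. Again by (\ref{E:f}), $a_k^2+\alpha_k$ and $b_k^2+\beta_k$ are quadratic forms in $g$. Substituting these expressions in $P^2=P(a_k^2,b_k^2,g_{kl}^2)$, we obtain
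\[
\Pf(\widehat M)^2=\Phi(f),
\]
where $\Phi\in\mathbb F_2[\alpha,\beta,G][H^{-1}]$ is homogeneous of degree 3.

\begin{definition}
The \emph{sextic invariant} is $\Lambda_6=H\Phi$.
\end{definition}

\begin{prop}\label{P:sextic}
$\Lambda_6$ is a polynomial of degree 6, and it is irreducible over $\k$. For $G=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$ its value is
\begin{equation}\label{E:sextic}
\gamma_1\gamma_2\gamma_3\Big(\beta_1\beta_2\beta_3+\sum\alpha_k\beta_k^2\Big)+\sum\alpha_k\beta_k\gamma_i^2\gamma_j^2 .
\end{equation}
\end{prop}

\begin{proof}
We first show that $\Phi$ has at most a simple pole along $H=0$. Let $f$ be the generic quartic, and work in the perfect closure of $\k(\alpha,\beta,G)$. Call an element \emph{integral} if it is integral for the extension of the $H$-adic valuation. Put $h=\sqrt H$ and $g=h^{-1}\cof(G)$. Then $\cof(g)=G$, so $f+\sum x_k^2g_ig_j$ is the square of a quadratic form $Q$.

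The entries of $\cof(G)$ are units for the valuation, and its $2\times2$ minors are divisible by $H$. So we can write
\[
g_k=h^{-1}w_k^2\,\lambda+h\,r_k ,
\]
with integral scalars $w_k$ and integral linear forms $\lambda,r_k$. Put $Q'=Q+h^{-1}\lambda\sum x_kw_iw_j$. The terms in $h^{-2}$ cancel, and we find
\[
Q'^2=f+\sum x_k^2\big(\lambda(w_i^2r_j+w_j^2r_i)+Hr_ir_j\big).
\]
Thus $Q'$ is integral. Choose an integral bordered net $M'$ with diagonal forms $hr_k$ and quadratic form $Q'$, and let $w={}^t(0,w_1,w_2,w_3)$. Then $M=M'+h^{-1}\lambda\,w\,{}^tw$ is bordered with data $g$ and $Q$, so $\det M=f$. Now $\widehat M-\widehat{M'}$ is $h^{-1}$ times an integral alternating matrix of rank $\le2$. Hence $\Pf(\widehat M)=c_0+c_1h^{-1}$ with $c_0,c_1$ integral. So $H\Phi$ is integral, and therefore it is a polynomial.

If $G$ is diagonal and invertible, then $g$ is diagonal with $g_{kk}^2=\gamma_i\gamma_j/\gamma_k$. Moreover $a_k^2=\alpha_k$ and $b_k^2=\beta_k$. Lemma \ref{L:pf} now gives (\ref{E:sextic}).

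The polynomial (\ref{E:sextic}) has degree one in $(\alpha_1,\alpha_2,\alpha_3)$. The coefficients $\beta_k\gamma_i\gamma_j(\beta_k\gamma_k+\gamma_i\gamma_j)$ of the three $\alpha_k$ have no common factor, so it is irreducible. It is the restriction of the form $\Lambda_6$ to a linear subspace. Hence $\Lambda_6$ is irreducible too.
\end{proof}

\begin{prop}\label{P:identity}
Every net $M$ of size 4 satisfies
\[
\Lambda_6(\det M)=H(\det M)\,\Pf(\widehat M)^2 .
\]
\end{prop}

\begin{proof}
The identity holds for bordered nets by construction. A congruence by $T$ multiplies both sides by $(\det T)^{12}$. So it suffices to see that a general net is congruent to a bordered one.

The pairs $(M,[u])$ with ${}^tuMu=0$ form a vector bundle over $\P^3$. It maps onto the space of nets, because three quadrics in $\P^3$ always meet. On a dense open subset of this bundle the entries of $Mu$ span $V$. There $M$ becomes bordered in a suitable basis beginning with $u$.
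\end{proof}

\section{The L\"uroth hypersurface}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:A}]
By Proposition \ref{P:L=B}, $\L=\B_4$ is an irreducible hypersurface. For $p=0$ its degree is $q_{13}=54$ by \cite{Mo,LPT,OS}. If $p\ge3$ then $4\le2p-2$, and Theorem \ref{T:degree} gives the same value.

Let $p=2$. A Barth net of size 4 has $\rk\widehat M\le10$, so $\Pf(\widehat M)=0$. By Proposition \ref{P:identity}, $\Lambda_6$ vanishes on $\B_4$. Since $\Lambda_6$ is irreducible, it is the equation of $\L$, and $\deg\L=6$.
\end{proof}

The equation of $\L$ in characteristic zero is the classical L\"uroth invariant. Let $\Lambda_{54}$ be this form, scaled to have coprime integer coefficients.

\begin{corollary}
The reduction of $\Lambda_{54}$ modulo any odd prime is absolutely irreducible. Its reduction modulo 2 is divisible by $\Lambda_6$.
\end{corollary}

\begin{proof}
The vanishing of $\Lambda_{54}$ on the quartics (\ref{E:darboux}) is a polynomial identity over $\mathbb Z$. So its reduction modulo $p$ is a nonzero form of degree 54 divisible by the equation of $\L$ in characteristic $p$. Now apply Theorem \ref{T:A}.
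\end{proof}

\begin{remark}\label{R:fano}
In characteristic two a general quartic is projectively equivalent to one of the form $f=Q^2+xyz(x+y+z)$ \cite{Wa}. Here $G$ is the identity, and (\ref{E:sextic}) becomes $\beta_1\beta_2\beta_3+\sum\alpha_k\beta_k(\beta_k+1)$. The values of $f$ at the seven nonzero vectors of $\mathbb F_2^3$ are the three $\alpha_k$, the three $\alpha_i+\alpha_j+\beta_k$, and $1+\sum(\alpha_k+\beta_k)$. Multiplying out, we find
\[
\Lambda_6(f)=\sum_{\{P,P',P''\}}f(P)f(P')f(P''),
\]
where the sum is over the seven lines of the Fano plane $\P^2(\mathbb F_2)$. Thus $f$ lies on $\L$ exactly when this sum is zero. The same configuration governs the symbolic expression of the Morley invariant in characteristic zero \cite[\S4]{OS}.
\end{remark}

\end{document}
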